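\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\cS{\mathcal{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Weyl multipliers]{Weighted norm inequalities for Weyl\\ multipliers via the Berezin symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Weyl transform, Weyl multipliers, twisted convolution, Berezin symbol, weighted norm inequalities.}
\subjclass[2010]{Primary: 43A80, 42B15. Secondary: 42B20, 42B25, 33C45.}

\begin{abstract}
We give a short proof of the weighted norm inequalities of Bagchi and Thangavelu for Weyl multipliers. We show that Mauceri's condition on an operator implies H\"ormander's condition, of the same order, on its Berezin symbol. A power series then expresses the Weyl multiplier locally through this one scalar Fourier multiplier. The argument also needs fewer derivatives: $2n$ in place of $2n+2$ for $A_p$ weights, and $n+1$ in place of $n+2$ for $A_{p/2}$ weights.
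\end{abstract}

\maketitle

\section{Introduction and the main results}

The subject of this paper is the boundedness of Weyl multipliers on weighted $L^p$ spaces. Bagchi and Thangavelu \cite{BT} proved it by adapting Calder\'on--Zygmund theory to twisted convolutions. Our aim is to show that no adaptation is needed, because a few elementary computations reduce the problem to an ordinary Fourier multiplier.

We first recall the Euclidean situation, on $\C^n=\R^{2n}$. A bounded function $b$, of class $C^l$ away from the origin, satisfies H\"ormander's condition $(H_l)$ if
\begin{equation}\label{H}
\int_{R<|\zeta|<2R}|\partial^\gamma b(\zeta)|^2\,d\zeta\leq C R^{2(n-|\gamma|)},\qquad R>0,\quad |\gamma|\leq l.
\end{equation}
We write $\hat K(\zeta)=\int K(z)e^{-i\Re(z\cdot\bar\zeta)}dz$ for the Fourier transform and $A_p$ for the Muckenhoupt classes on $\C^n$. The following theorem is classical \cite{H,KW}.

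\begin{thm}[\textbf{H\"ormander, Kurtz--Wheeden}]\label{KW}
Let $l$ be an integer with $n<l\leq 2n$ and let $\hat K$ satisfy $(H_l)$. Then $f\mapsto K*f$ is bounded on $L^p(\C^n)$ for $1<p<\infty$, and on $L^p(\C^n,w)$ for $2n/l<p<\infty$ and $w\in A_{pl/2n}$.
\end{thm}

For $z=x+iy\in\C^n$ consider the unitary operator
$$W(z)\varphi(\xi)=e^{i(x\cdot\xi+\frac12x\cdot y)}\varphi(\xi+y)$$
on $L^2(\R^n)$. The Weyl transform $W(f)=\int f(z)W(z)\,dz$ identifies $L^2(\C^n)$ with the Hilbert--Schmidt class. Hence every $m\in B(L^2(\R^n))$ determines a bounded operator $T_m$ on $L^2(\C^n)$, called a Weyl multiplier, through
$$W(T_mf)=mW(f).$$

In this setting partial derivatives are replaced by the commutators
$$\delta_rm=[m,A_r],\qquad \bar\delta_rm=[A_r^*,m],\qquad r=1,\dots,n,$$
where $A_r=\frac{\partial}{\partial\xi_r}+\xi_r$ and $A_r^*=-\frac{\partial}{\partial\xi_r}+\xi_r$. Dyadic annuli are replaced by the orthogonal projections $\chi_j$, $j\geq1$, onto the span of the normalised Hermite functions $\Phi_\mu$, $\mu\in\N^n$, with $2^{j-1}\leq2|\mu|+n<2^j$. We say that $m\in B(L^2(\R^n))$ satisfies Mauceri's condition $(M_l)$ if
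\begin{equation}\label{M}
\|(\delta^\alpha\bar\delta^\beta m)\chi_j\|_{HS}^2\leq C\,2^{j(n-|\alpha|-|\beta|)},\qquad j\geq1,\quad|\alpha|+|\beta|\leq l.
\end{equation}
The commutators are understood as maps from $\cS(\R^n)$ to $\cS'(\R^n)$, and \eqref{M} includes the requirement that they take each $\Phi_\mu$ into $L^2(\R^n)$. It is customary to assume also that they are bounded on $L^2(\R^n)$, but we shall not need this.

Mauceri \cite{M} introduced this condition and, with $l=n+1$, proved that $T_m$ is bounded on $L^p(\C^n)$ for $1<p\leq2$. A sharper result for functions of the Hermite operator was obtained in \cite{T} by Littlewood--Paley--Stein theory. The weighted inequalities are Theorems 1.2 and 1.3 of \cite{BT}, which we state together.

\begin{thm}[\textbf{Bagchi--Thangavelu}]\label{BT}
Let $m\in B(L^2(\R^n))$.
\begin{enumerate}
\item Under $(M_{n+2})$, the operator $T_m$ is bounded on $L^p(\C^n)$ for $1<p<\infty$, and on $L^p(\C^n,w)$ for $2<p<\infty$ and $w\in A_{p/2}$.
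\item Under $(M_{2n+2})$, it is bounded on $L^p(\C^n,w)$ for $1<p<\infty$ and $w\in A_p$.
\end{enumerate}
\end{thm}

We prove both parts at once, in the following stronger form.

\begin{thm}\label{main}
Let $l$ be an integer with $n<l\leq2n$ and let $m\in B(L^2(\R^n))$ satisfy $(M_l)$. Then $T_m$ is bounded on $L^p(\C^n)$ for $1<p<\infty$. For $2n/l<p<\infty$ and $w\in A_{pl/2n}$ it extends to $L^p(\C^n,w)$, and
$$\int_{\C^n}|T_mf(z)|^pw(z)\,dz\leq C\int_{\C^n}|f(z)|^pw(z)\,dz.$$
The bounds depend on $m$ only through $\|m\|$ and the constant in \eqref{M}.
\end{thm}

The choice $l=n+1$ gives part (1) of Theorem \ref{BT}, since $A_{p/2}\subset A_{p(n+1)/2n}$. The choice $l=2n$ gives part (2). It is remarked in \cite{BT} that the methods of \cite{BT2} lower the two orders to $n+1$ and $2n+1$. Theorem \ref{main} contains these improvements as well. Its last assertion is the uniformity needed for the applications to R-boundedness in \cite{BT}, which we do not repeat.

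The proof in \cite{BT} decomposes $m$ by the Hermite semigroup. It uses the Leibniz rule and Mauceri's bounds for commutators of the semigroup to estimate the kernels of the pieces and their gradients, once in $L^\infty$ and once in $L^2$. It then requires a twisted sharp maximal function and its good-$\lambda$ inequality. We replace these steps by the study of the Berezin symbol
\begin{equation}\label{b}
b(\zeta)=(m\psi_\zeta,\psi_\zeta),\qquad \psi_\zeta=W(\zeta)\Phi_0.
\end{equation}
The derivatives of $b$ are the symbols of the commutators of $m$, up to constants, and the orthogonality of monomials on annuli turns $(M_l)$ into $(H_l)$. This implication is the main point of the paper. Since $b$ is the Fourier transform of the kernel of $T_m$ times a Gaussian, it controls the local part of $T_m$. The remaining part needs no cancellation.

Several ingredients are well known. The symbol \eqref{b} is the covariant symbol of Berezin \cite{B}, and its expression as a Gaussian smoothing of the Weyl symbol is classical; see \cite[Chapter 2]{F}, and \cite{AN} for its use with iterated commutators. The local equivalence of twisted and ordinary convolution is due to Cowling \cite{C}, and Theorem \ref{transfer} below is a weighted variant of his principle. An earlier study of H\"ormander multipliers in connection with twisted convolution is \cite{MPR}. Kernels are also split at unit distance in \cite{BT2}.

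Section 2 collects standard formulas, and Section 3 contains the whole proof of Theorem \ref{main}. No result of \cite{BT}, \cite{BT2} or \cite{M} is used. So that all the work can be seen, Section 4 recalls the usual short proof of Theorem \ref{KW}.

\section{Preliminaries}

The facts on the Weyl transform below can be found, up to normalisation, in \cite[Chapter 1]{F}. Directly from the definition of $W(z)$,
\begin{gather}
W(z)W(u)=e^{\frac i2\Im(z\cdot\bar u)}W(z+u),\qquad (W(z)\Phi_0,\Phi_0)=e^{-|z|^2/4},\label{weyl}\\
\delta_rW(z)=-iz_rW(z),\qquad\bar\delta_rW(z)=-i\bar z_rW(z).\label{comm}
\end{gather}
The Plancherel formula is $\|W(g)\|_{HS}^2=(2\pi)^n\|g\|_2^2$. When $W(g)$ has finite rank $d$, the inversion formula $g(z)=(2\pi)^{-n}\operatorname{tr}(W(z)^*W(g))$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{inv}
\|g\|_\infty\leq d^{1/2}\|W(g)\|_{HS}.
\end{equation}

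The Weyl transform extends to a bijection from $\cS'(\C^n)$ onto the continuous linear maps $\cS(\R^n)\to\cS'(\R^n)$ \cite[Theorem 1.30]{F}, by
$$(W(k)\varphi,\psi)=\int_{\C^n}k(z)(W(z)\varphi,\psi)\,dz.$$
Here and below, the action of a distribution on a test function is written as an integral. Thus $m=W(k)$ for a unique $k\in\cS'(\C^n)$, the kernel of $T_m$. By \eqref{weyl}, for $f\in C_0^\infty(\C^n)$,
$$T_mf(z)=k\times f(z)=\int_{\C^n}k(z-u)e^{\frac i2\Im(z\cdot\bar u)}f(u)\,du,$$
and by \eqref{comm},
\begin{equation}\label{der}
\delta^\alpha\bar\delta^\beta m=(-i)^{|\alpha|+|\beta|}W(z^\alpha\bar z^\beta k).
\end{equation}
A change of variables shows that $f\mapsto k\times f$ commutes with the twisted translations $\tau_vf(z)=e^{\frac i2\Im(v\cdot\bar z)}f(z+v)$.

Since $A_r\Phi_0=0$, \eqref{comm} gives $A_r\psi_\zeta=i\zeta_r\psi_\zeta$. Together with the formula $\Phi_\mu=(2^{|\mu|}\mu!)^{-1/2}(A^*)^\mu\Phi_0$, this yields the expansion
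\begin{equation}\label{coh}
\psi_\zeta=\sum_{\mu\in\N^n}c_\mu(\zeta)\Phi_\mu,\qquad c_\mu(\zeta)=\frac{(i\zeta)^\mu}{(2^{|\mu|}\mu!)^{1/2}}\,e^{-|\zeta|^2/4},
\end{equation}
which converges in $\cS(\R^n)$.

Finally, let $M$ be the Hardy--Littlewood maximal operator and put $M_qf=(M|f|^q)^{1/q}$. Let $n<l\leq 2n$, $q>2n/l$ and $\rho\geq0$. H\"older's inequality and a summation over dyadic annuli give
\begin{equation}\label{max}
\int_{|u|\geq\rho}|h(u)f(z-u)|\,du\leq C(1+\rho)^{2n/q-l}\,\|(1+|\cdot|)^lh\|_{q'}\,M_qf(z).
\end{equation}
Recall that for $s>1$ a weight $w\in A_s$ lies in $A_{s-\epsilon}$ for some $\epsilon>0$, and that $M$ is bounded on $L^s(w)$ \cite[Chapter 7]{D}. Consequently, if $p>2n/l$ and $w\in A_{pl/2n}$, then
\begin{equation}\label{open}
M_q\text{ is bounded on }L^p(w)\text{ for some }q\text{ with }2n/l<q\leq2.
\end{equation}

\section{Weighted estimates for Weyl multipliers}

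We start with a criterion for twisted convolution operators which is valid for an arbitrary weight. For a tempered distribution $k$ that is a locally integrable function away from the origin, put
$$K(z)=e^{-|z|^2/4}k(z),\qquad k_\infty(z)=|k(z)|\,\mathbf 1_{\{|z|\geq1\}}.$$

\begin{thm}\label{transfer}
Let $1\leq p<\infty$ and let $w$ be a weight such that
$$\|K*f\|_{L^p(w)}+\|k_\infty*|f|\,\|_{L^p(w)}\leq\Lambda\|f\|_{L^p(w)}$$
for all $f\in C_0^\infty(\C^n)$. Then $\|k\times f\|_{L^p(w)}\leq C_{n,p}\Lambda\|f\|_{L^p(w)}$ for all such $f$.
\end{thm}

\begin{proof}
Fix $\eta\in C_0^\infty(B(0,3))$ with $0\leq\eta\leq1$ and $\eta=1$ on $B(0,2)$. For $|z|<1$ we have $|k\times((1-\eta)f)(z)|\leq k_\infty*|f|(z)$. To treat $\eta f$, note that
$$k(z-u)e^{\frac i2\Im(z\cdot\bar u)}=K(z-u)\,e^{|z|^2/4}\,e^{|u|^2/4}\,e^{-\bar z\cdot u/2}.$$
The power series of the last factor converges, with all its derivatives in $u$, uniformly on $B(0,3)$. Hence, for every $z$,
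$$k\times(\eta f)(z)=e^{|z|^2/4}\sum_{\mu\in\N^n}\frac{(-\bar z/2)^\mu}{\mu!}\,K*f_\mu(z),$$
where $f_\mu(u)=u^\mu e^{|u|^2/4}\eta(u)f(u)$. Now $|f_\mu|\leq e^{9/4}3^{|\mu|}|f|\mathbf 1_{B(0,3)}$ and $\sum_\mu(3/2)^{|\mu|}/\mu!=e^{3n/2}$. The triangle inequality therefore proves the case $v=0$ of
\begin{equation}\label{local}
\int_{B(v,1)}|k\times f|^pw\leq C\Lambda^p\int_{B(v,3)}|f|^pw+C\int_{B(v,1)}(k_\infty*|f|)^pw.
\end{equation}
Ordinary convolution commutes with translations, so $w(\cdot+v)$ satisfies the hypothesis with the same $\Lambda$. Applying the case $v=0$ to this weight and to $\tau_vf$, we get \eqref{local} for every $v\in\C^n$. Integration in $v$ completes the proof.
\end{proof}

The two hypotheses of the criterion are supplied by the next result.

\begin{thm}\label{kernel}
Let $n<l\leq2n$ and let $m=W(k)\in B(L^2(\R^n))$ satisfy $(M_l)$. Then
\begin{enumerate}
\item $\hat K$ satisfies $(H_l)$;
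\item $k$ is a locally integrable function away from the origin, and $(1+|z|)^lk_\infty\in L^{q'}(\C^n)$ whenever $2n/l<q\leq2$.
\end{enumerate}
The bounds depend on $m$ only through $\|m\|$ and the constant in \eqref{M}.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
By (1) and Theorem \ref{KW}, convolution with $K$ is bounded on all the spaces in question. By (2) with $q=2$ and the Cauchy--Schwarz inequality, $k_\infty$ is integrable, so convolution with it is bounded on every $L^p(\C^n)$. In the weighted case choose $q$ as in \eqref{open}. Then (2) and \eqref{max} give $k_\infty*|f|\leq CM_qf$, so this convolution is bounded on $L^p(w)$. Theorem \ref{transfer} now gives the required inequalities for $f\in C_0^\infty(\C^n)$, and they extend by density.
\end{proof}

Part (1) of Theorem \ref{kernel} rests on the following proposition, which passes from the projections $\chi_j$ to Euclidean annuli.

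\begin{prop}\label{annuli}
Let $|s|\leq n$ and let $S:\cS(\R^n)\to\cS'(\R^n)$ be a continuous linear map with $\|S\chi_j\|_{HS}^2\leq2^{js}$ for all $j\geq1$. Then
$$\int_{R<|\zeta|<2R}\|S\psi_\zeta\|_2^2\,d\zeta\leq C_nR^{2s},\qquad R>0.$$
\end{prop}

\begin{proof}
Call the integral $I$. Since $\|S\Phi_\mu\|_2\leq C(1+|\mu|)^{n/2}$, the series $S\psi_\zeta=\sum_\mu c_\mu(\zeta)S\Phi_\mu$ obtained from \eqref{coh} converges absolutely in $L^2(\R^n)$, locally uniformly in $\zeta$. In particular $\|S\psi_\zeta\|_2\leq C$ for $|\zeta|\leq2$. For $R\leq1$ this gives $I\leq CR^{2n}\leq CR^{2s}$.

Let $R>1$. The functions $c_\mu$ are orthogonal on every annulus centred at the origin, and so
$$I=\sum_{\mu\in\N^n}\|S\Phi_\mu\|_2^2\int_{R<|\zeta|<2R}|c_\mu(\zeta)|^2\,d\zeta.$$
With $\nu=|\mu|+n$, polar coordinates in each variable give
$$\int_{\C^n}|c_\mu(\zeta)|^2e^{-t|\zeta|^2/2}\,d\zeta=(2\pi)^n(1+t)^{-\nu},\qquad t>0.$$
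Differentiate this identity $n+1$ times and put $t=R^{-2}$. The function $(t|\zeta|^2)^{n+1}e^{-t|\zeta|^2/2}$ is bounded below by a positive constant on the annulus, and $1+t\geq2^t$ because $t<1$. Hence
$$\int_{R<|\zeta|<2R}|c_\mu(\zeta)|^2\,d\zeta\leq C(t\nu)^{n+1}2^{-t\nu}.$$
If $\Phi_\mu$ is in the range of $\chi_j$, then $2^{j-2}\leq\nu<2^j$. As $s+n+1\geq1$, we conclude that
$$I\leq Ct^{-s}\sum_{j\geq1}(2^jt)^{s+n+1}\,2^{-2^jt/4}\leq Ct^{-s}=CR^{2s},$$
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kernel}]
(1) By \eqref{weyl}, $W(\zeta)^*W(z)W(\zeta)=e^{i\Im(z\cdot\bar\zeta)}W(z)$, and the Berezin symbol of $m$ is
\begin{equation}\label{ber}
b(\zeta)=(W(k)\psi_\zeta,\psi_\zeta)=\int_{\C^n}k(z)e^{-|z|^2/4}e^{i\Im(z\cdot\bar\zeta)}\,dz.
\end{equation}
Thus $b$ is smooth, $|b|\leq\|m\|$ and $\hat K(\zeta)=b(i\zeta)$. So it suffices to prove \eqref{H} for $b$. Since $i\Im(z\cdot\bar\zeta)=\frac12(z\cdot\bar\zeta-\bar z\cdot\zeta)$, applying $\partial_{\bar\zeta}^\alpha\partial_\zeta^\beta$ to \eqref{ber} replaces $k$ by $(z/2)^\alpha(-\bar z/2)^\beta k$. By \eqref{der},
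$$|\partial_{\bar\zeta}^\alpha\partial_\zeta^\beta b(\zeta)|=2^{-|\alpha|-|\beta|}\,|((\delta^\alpha\bar\delta^\beta m)\psi_\zeta,\psi_\zeta)|\leq\|(\delta^\alpha\bar\delta^\beta m)\psi_\zeta\|_2.$$
Proposition \ref{annuli} with $s=n-|\alpha|-|\beta|$ now gives \eqref{H}.

(2) Fix $r\in\{1,\dots,n\}$ and define $g_j\in L^2(\C^n)$ by $W(g_j)=(\delta_r^lm)\chi_j$. The rank of $\chi_j$ is at most $2^{jn}$. Hence the Plancherel formula, \eqref{inv} and \eqref{M} give
$$\|g_j\|_2\leq C2^{j(n-l)/2},\qquad\|g_j\|_\infty\leq C2^{j(2n-l)/2}.$$
It follows that $\|g_j\|_{q'}\leq C2^{j(2n/q-l)/2}$, so $g=\sum_jg_j$ converges both in $L^2$ and in $L^{q'}$. The operators $W(g)$ and $\delta_r^lm$ agree on each $\Phi_\mu$, and therefore on $\cS(\R^n)$. By \eqref{der}, $(-iz_r)^lk=g\in L^{q'}$. This holds for every $r$, and $|z|^l\leq C\sum_r|z_r|^l$, which proves (2).
\end{proof}

\section{Fourier multipliers on Euclidean space}

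The proof of Theorem \ref{main} is complete. For the reader's convenience we recall the standard proof of Theorem \ref{KW}, by the method of \cite{KW}. It uses two textbook facts. The first is the Calder\'on--Zygmund theorem \cite[Chapter 5]{D}: an $L^2$ bounded convolution operator whose kernel $h$ satisfies
\begin{equation}\label{CZ}
\sup_{u\neq0}\int_{|z|>2|u|}|h(z-u)-h(z)|\,dz\leq C
\end{equation}
is bounded on $L^p$ for $1<p<\infty$. The second is the Fefferman--Stein inequality $\|F\|_{L^p(w)}\leq C\|M^\sharp F\|_{L^p(w)}$ for the ordinary sharp maximal function, valid for $1<p<\infty$, $w\in A_p$ and $F\in L^p(w)$ \cite[Chapter 7]{D}.

\begin{proof}[Proof of Theorem \ref{KW}]
Take $q$ as in \eqref{open}, or $q=2$ in the unweighted case, and put $\theta=l-2n/q>0$. Choose a smooth $\phi\geq0$ supported in $\frac12\leq|\zeta|\leq2$ with $\sum_{j\in\Z}\phi(2^{-j}\zeta)=1$ for $\zeta\neq0$. Define
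$$\hat\kappa_j(\zeta)=\phi(\zeta)\hat K(2^j\zeta),\qquad K_j(z)=2^{2nj}\kappa_j(2^jz),\qquad U_Nf=\sum_{|j|\leq N}K_j*f.$$
By $(H_l)$, the derivatives of $\hat\kappa_j$ of order at most $l$ are bounded in $L^2$, and hence in $L^q$, uniformly in $j$. By the Hausdorff--Young inequality, the functions $(1+|z|)^l(|\kappa_j|+|\nabla\kappa_j|)$ are uniformly bounded in $L^{q'}$. If $g$ vanishes on $B(z,\rho)$, where $\rho\geq0$, then \eqref{max} and a dilation give
\begin{equation}\label{piece}
|K_j*g(z)|+2^{-j}|\nabla K_j*g(z)|\leq C(1+2^j\rho)^{-\theta}M_qg(z).
\end{equation}

Let $B$ be a ball of radius $\rho$, and let $g$ be bounded, compactly supported and zero on $2B$. Then $\sup_BM_qg\leq C\inf_BM_qg$. For $z,z'\in B$, \eqref{piece} and the mean value theorem give
$$|U_Ng(z)-U_Ng(z')|\leq C\sum_{j\in\Z}\min\{2^j\rho,(2^j\rho)^{-\theta}\}\inf_BM_qg\leq C\inf_BM_qg.$$
Taking the supremum over $|g|\leq1$, we obtain \eqref{CZ} for the kernel of $U_N$, uniformly in $N$. The $U_N$ are uniformly bounded on $L^2$, and therefore on each $L^p$, $1<p<\infty$.

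Now let $f\in C_0^\infty(\C^n)$. Apply the $L^q$ bound to $f\mathbf 1_{2B}$ and the last display to $f-f\mathbf 1_{2B}$. This gives $M^\sharp(U_Nf)\leq CM_qf$. Moreover $U_Nf\in L^p(w)$, by \eqref{piece} with $\rho=0$ and \eqref{open}. Since $w\in A_{pl/2n}\subset A_p$, the Fefferman--Stein inequality and \eqref{open} yield $\|U_Nf\|_{L^p(w)}\leq C\|f\|_{L^p(w)}$, uniformly in $N$. Finally $U_Nf\to K*f$ in $L^2$, and Fatou's lemma along a subsequence gives both assertions.
\end{proof}

\end{document}
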